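\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fM}{\mathfrak{M}}

\title[Comparison principle for contact H-J equations]{A short proof of the comparison principle for contact Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{35B51, 35F21, 37J50, 49L25}
\keywords{comparison principle, contact Hamilton-Jacobi equation, calibrated curve, Mather measure}

\begin{document}

\begin{abstract}
We give a short proof of the comparison principle of Liu and Zhang for the equation
\[
H(x,d_xu,u)=c
\]
on a closed manifold, with $H$ continuous, convex and superlinear in $p$, and non-decreasing in $u$. Comparing a solution $u_2$ with $\max\{u_1,u_2\}$, instead of with the other solution $u_1$, reduces the argument to one chain of inequalities. This proves their local principle in full. Their global principle is false as stated, as we show by an example. We prove it when the Lagrangian is concave in $u$, which is the property their proof uses, and also when $H$ is differentiable in $p$.
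\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $M$ be a closed connected Riemannian manifold, and let $H:T^*M\times\R\to\R$ be a continuous {\it contact Hamiltonian} with the following properties:
\begin{description}
\item[H1] each function $p\mapsto H(x,p,u)$ is convex;
\item[H2] each function $p\mapsto H(x,p,u)$ is superlinear;
\item[H3] each function $u\mapsto H(x,p,u)$ is non-decreasing.
\end{description}
Its Lagrangian $L(x,v,u):=\max_p\{\langle v,p\rangle-H(x,p,u)\}$ is continuous, and non-increasing in $u$. We consider the {\it contact Hamilton-Jacobi (H-J) equation}
\begin{equation}\label{eq:hj}
H(x,d_xu,u)=c,\qquad x\in M.
\end{equation}
All solutions, subsolutions and supersolutions are continuous and are understood in the viscosity sense.

Strict monotonicity in $u$ gives uniqueness for \eqref{eq:hj}, see \cite{CEL}. When $H$ does not depend on $u$, solutions are determined by their values on the Mather set \cite{F,MT}. Between these two cases, comparison results were obtained for smooth Hamiltonians by Jing, Mitake and Tran \cite{JMT}, with the nonlinear adjoint method, and by Wang, Wang and Yan \cite{WWY}, with contact dynamics. Liu and Zhang \cite{LZ} treated continuous Hamiltonians. They showed that it is enough to compare two solutions against those Mather measures on which $\partial_uL$ vanishes.

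Their proof rests on a dichotomy due to Chen, Fathi, Zavidovique and Zhang \cite[Theorem 4.1]{CFZZ}, reproduced as \cite[Lemma 2.9]{LZ} and used again in \cite{LTZ}. One follows a $u_2$-calibrated curve backward from a maximum point of $u_1-u_2$. Since {\bf H3} has the useful sign only where $u_1\geq u_2$, one introduces the exit time of the curve from $\{u_1>u_2\}$, proves calibration up to that time, and then treats finite and infinite exit times separately.

We observe that none of this localization is needed. The subsolution $\max\{u_1,u_2\}$ lies above $u_2$ everywhere, so {\bf H3} applies to it along the whole curve. The dichotomy is then replaced by the single display \eqref{eq:chain}.

\subsection{Main Results}

For $\theta\in\R$, let $c(\theta)$ be the {\it ergodic constant}, that is, the least level $a$ at which $H(x,d_x\omega,\theta)=a$ has a subsolution. Put $I(c):=\{\theta\in\R: c(\theta)=c\}$. The sets $\fM_-(u)$ and $\fM_-^\theta$ of {\it ordinal Mather measures} are those of \cite{LZ}, and are recalled in Definition \ref{defn:ord}.

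\begin{thm}[Local]\label{thm:local}
Assume {\bf H1-H3}.
\begin{itemize}
\item[1)] Let $u_1,u_2$ solve \eqref{eq:hj} and fix $i\in\{1,2\}$. Then $u_1\leq u_2$ provided that
\begin{equation}\label{eq:local}
\int_{TM}u_1\,d\mu\leq\int_{TM}u_2\,d\mu\qquad\text{for all }\mu\in\fM_-(u_i).
\end{equation}
\item[2)] A solution $u$ with $\fM_-(u)=\emptyset$ is the only solution of \eqref{eq:hj}. In particular, at most one solution has this property.
\end{itemize}
\end{thm}

The case $i=1$, together with item 2), is \cite[Theorem 1.2]{LZ}. For the second theorem we list three more conditions, keeping the label {\bf H5} of \cite{LZ}:
\begin{description}
\item[H5] each function $u\mapsto H(x,p,u)$ is convex;
\item[H6] each function $u\mapsto L(x,v,u)$ is concave;
\item[H6'] each function $p\mapsto H(x,p,u)$ is differentiable.
\end{description}

\begin{thm}[Global]\label{thm:global}
Assume {\bf H1-H3}, {\bf H5}, and either {\bf H6} or {\bf H6'}. Let $\theta\in I(c)$.
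\begin{itemize}
\item[1)] Let $u_1,u_2$ solve \eqref{eq:hj}. Then $u_1\leq u_2$ provided that
\begin{equation}\label{eq:global}
\int_{TM}u_1\,d\mu\leq\int_{TM}u_2\,d\mu\qquad\text{for all }\mu\in\fM_-^\theta.
\end{equation}
\item[2)] When $\fM_-^\theta$ is empty, \eqref{eq:hj} has exactly one solution.
\item[3)] When $\fM_-^\theta=\{\mu\}$, the solutions are totally ordered, and each is determined by its integral against $\mu$.
\end{itemize}
\end{thm}

\begin{rmk}
\begin{itemize}
\item[(i)] In \cite[Theorem 1.3]{LZ} these conclusions are stated without {\bf H6} or {\bf H6'}. We do not prove that statement, because it is false: all three items fail in Example \ref{ex}. The proof in \cite{LZ} deduces {\bf H6} from {\bf H5}, whereas only the converse implication holds. Condition {\bf H6} is hypothesis (L5) of \cite{CFZZ}, and it holds whenever $H$ is jointly convex in $(p,u)$.
\item[(ii)] The assumptions {\bf H4} and {\bf H4'} of \cite{LZ}, on $\partial_uH$, serve there to give a meaning to $\partial_uL$. We need only what the definition of the ordinal measures already requires, namely that $\partial_uL$ exists on the supports involved.
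\item[(iii)] Averaging along a calibrated curve that ends at a maximum point is an idea from weak KAM theory \cite{F}, brought to this problem in \cite{CFZZ,LZ}. The stability of subsolutions under maxima is classical, and our use of {\bf H6} follows \cite{LZ}. What we add is the removal of the exit time argument, the case {\bf H6'}, and the example.
\end{itemize}
\end{rmk}

\subsection*{Organization of the article}
Section \ref{s2} recalls the definitions and proves both theorems; the proofs are in Section \ref{s2.3}. Section \ref{s3} contains the counterexample and is not used in the proofs.

\section{Calibrated curves and the Comparison Principle}\label{s2}

\subsection{Weak KAM solutions of frozen H-J equations}

We use the standard variational description of viscosity solutions, which is also needed to define $\fM(u)$ below. See \cite{F,FS}, and \cite[Theorem 2.4 and Lemma 2.6]{CFZZ} for the statement in this generality.

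\begin{lem}\label{lem:wkam}
Let $G:T^*M\to\R$ be continuous, and convex and superlinear in $p$, with Lagrangian $\ell$.
\begin{itemize}
\item[1)] Every subsolution $w$ of $G(x,d_xw)=c$ satisfies
\[
w(\gamma(b))-w(\gamma(a))\leq\int_a^b\big[\ell(\gamma,\dot\gamma)+c\big]\,ds
\]
for every Lipschitz curve $\gamma:[a,b]\to M$.
\item[2)] If $w$ is a solution, then every point of $M$ is the endpoint $\gamma(0)$ of a Lipschitz curve $\gamma:(-\infty,0]\to M$ for which equality holds whenever $a\leq b\leq0$. Such a curve is called {\bf $w$-calibrated}.
\end{itemize}
\end{lem}

For $\varphi\in C(M,\R)$ write
\[
{\bf H}^\varphi(x,p):=H(x,p,\varphi(x)),\qquad {\bf L}^\varphi(x,v):=L(x,v,\varphi(x)).
\]
A solution or subsolution $u$ of \eqref{eq:hj} is also one of ${\bf H}^u(x,d_xu)=c$. So Lemma \ref{lem:wkam} applies to it with $\ell={\bf L}^u$, and ``$u$-calibrated'' always refers to this Lagrangian.

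\subsection{Two families of Mather measures}

A probability measure $\mu$ on $TM$ is {\it closed} if $\int|v|\,d\mu<\infty$ and $\int\langle v,d_x\phi\rangle\,d\mu=0$ for all $\phi\in C^1(M,\R)$. Ma\~n\'e's formula (\cite{Mn}, \cite[Proposition 2.12]{CFZZ}) states that
\begin{equation}\label{eq:mane}
\min_{\mu\text{ closed}}\int_{TM}L(x,v,\theta)\,d\mu=-c(\theta).
\end{equation}
The set of minimizers is denoted by $\fM^\theta$.

For a solution $u$ of \eqref{eq:hj}, let $\fM(u)$ be the set of weak accumulation points, as $b-a\to\infty$, of the measures
\begin{equation}\label{eq:av}
f\longmapsto\frac1{b-a}\int_a^bf(\gamma,\dot\gamma)\,ds,\qquad a<b\leq0,
\end{equation}
where $\gamma$ is any fixed $u$-calibrated curve. These measures are carried by one compact set, since $\gamma$ is Lipschitz. For $f=\langle v,d_x\phi\rangle$ and for $f={\bf L}^u+c$, the integral in \eqref{eq:av} is the increment of a bounded function. Hence
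\begin{equation}\label{eq:zero}
\text{every }\mu\in\fM(u)\text{ is closed and satisfies }\int_{TM}{\bf L}^u\,d\mu=-c.
\end{equation}

\begin{defn}[{\cite[Definition 2.8]{LZ}}]\label{defn:ord}
The {\bf ordinal Mather measures} associated with a solution $u$, or with $\theta\in I(c)$, form the sets
\begin{align*}
\fM_-(u)&:=\Big\{\mu\in\fM(u):\ \int_{TM}\partial_uL(x,v,u(x))\,d\mu=0\Big\},\\
\fM_-^\theta&:=\Big\{\mu\in\fM^\theta:\ \int_{TM}\partial_uL(x,v,\theta)\,d\mu=0\Big\}.
\end{align*}
As in \cite{LZ}, writing either symbol presupposes that the derivative in it exists on the support of each measure of $\fM(u)$, respectively $\fM^\theta$.
\end{defn}

\subsection{Proof of the comparison principle}\label{s2.3}

Both theorems come from the measure constructed in the next lemma.

\begin{lem}\label{lem:key}
Assume {\bf H1-H3}, and let $u_1,u_2$ be solutions of \eqref{eq:hj} with $m:=\max_M(u_1-u_2)>0$. Then some $\mu\in\fM(u_1)\cap\fM(u_2)$ is supported in the closed set
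\[
Z:=\big\{(x,v)\in TM:\ u_1(x)-u_2(x)=m,\ \ L(x,v,u_1(x))=L(x,v,u_2(x))\big\}.
\]
\end{lem}

\begin{proof}
The function $w:=\max\{u_1,u_2\}$ is a subsolution of \eqref{eq:hj}, because a test function touching $w$ from above touches $u_1$ or $u_2$ from above at the same point. Let $\gamma$ be a $u_2$-calibrated curve ending at a maximum point of $w-u_2=(u_1-u_2)_+$. For every $t\leq0$,
\begin{equation}\label{eq:chain}
\begin{aligned}
w(\gamma(0))-w(\gamma(t))&\leq\int_t^0\big[{\bf L}^w(\gamma,\dot\gamma)+c\big]\,ds
\leq\int_t^0\big[{\bf L}^{u_2}(\gamma,\dot\gamma)+c\big]\,ds\\
&=u_2(\gamma(0))-u_2(\gamma(t))\leq w(\gamma(0))-w(\gamma(t)).
\end{aligned}
\end{equation}
The three inequalities come from Lemma \ref{lem:wkam},\footnote{In \cite{CFZZ} that lemma is stated for $c$ equal to the ergodic constant of $G$. This is the case here: ${\bf H}^w$ has a subsolution at level $c$, and ${\bf H}^w\geq{\bf H}^{u_2}$, which has a solution at that level.} from $w\geq u_2$, and from the choice of $\gamma(0)$. So all three are equalities.

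By the third, $w-u_2=m>0$ along $\gamma$, so $w=u_1$ there. The first now says that $\gamma$ is $u_1$-calibrated, and the second that $(\gamma,\dot\gamma)\in Z$ almost everywhere. Take for $\mu$ any accumulation point of the averages \eqref{eq:av} along $\gamma$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:local}:}
1). Suppose that $u_1\leq u_2$ fails, and take $\mu$ from Lemma \ref{lem:key}. For $(x,v)\in Z$, the monotone function $L(x,v,\cdot)$ is constant on the interval $[u_2(x),u_1(x)]$, whose length is $m>0$. Its derivative at the endpoint $u_i(x)$ therefore vanishes on the support of $\mu$. Thus $\mu\in\fM_-(u_i)$, while $\int(u_1-u_2)\,d\mu=m>0$. This contradicts \eqref{eq:local}.

2). For any solution $\tilde u$, apply 1) to $(u,\tilde u)$ with $i=1$, and to $(\tilde u,u)$ with $i=2$.
\qed
\medskip

\noindent{\it Proof of Theorem \ref{thm:global}:}
1). Suppose that $u_1\leq u_2$ fails, and take the same $\mu$. We claim that
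\begin{equation}\label{eq:max}
L(x,v,u_1(x))=\max_{r\in\R}L(x,v,r)\qquad\text{for }(x,v)\in Z.
\end{equation}
Under {\bf H6} this is clear, since a concave function that is constant on a nontrivial interval is maximal there.

Under {\bf H6'}, put $s=u_1(x)$ and let $p$ attain the maximum defining $L(x,v,s)$, so that $\partial_pH(x,p,s)=v$. From $L(x,v,s-m)=L(x,v,s)$ we get $H(x,p,s-m)\geq H(x,p,s)$. By {\bf H3} and {\bf H5}, the function $H(x,p,\cdot)$ is then constant on $(-\infty,s]$. For $r\leq s$, the non-negative function $H(x,\cdot,s)-H(x,\cdot,r)$ thus vanishes at $p$, which gives $\partial_pH(x,p,r)=v$. Hence $L(x,v,r)=\langle v,p\rangle-H(x,p,r)=L(x,v,s)$ for $r\leq s$, and \eqref{eq:max} follows by monotonicity.

Now \eqref{eq:mane}, \eqref{eq:max} and \eqref{eq:zero} yield
\[
-c\leq\int_{TM}L(x,v,\theta)\,d\mu\leq\int_{TM}L(x,v,u_1(x))\,d\mu=-c.
\]
So $\mu\in\fM^\theta$, and $\theta$ maximizes $L(x,v,\cdot)$ for $\mu$-almost every $(x,v)$. Therefore $\mu\in\fM_-^\theta$, while $\int(u_1-u_2)\,d\mu=m>0$. This contradicts \eqref{eq:global}.

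2). Uniqueness follows from 1). For existence we recall the usual argument. Take a solution $\omega$ of $H(x,d_x\omega,\theta)=c$, see \cite[Theorem 2.2]{CFZZ}. By {\bf H3}, the functions $\theta+\omega-\max\omega\leq\theta+\omega-\min\omega$ are a subsolution and a supersolution of \eqref{eq:hj}. Perron's method \cite{Is} gives a solution between them, which is Lipschitz by coercivity.

3). Any two real numbers $\int u_1\,d\mu$ and $\int u_2\,d\mu$ are comparable, so 1) applies in one direction. It applies in both when they are equal.
\qed

\section{Example: the necessity of an assumption beyond H5}\label{s3}

The following example shows that {\bf H6} and {\bf H6'} cannot both be dropped from Theorem \ref{thm:global}, even when $\partial_uH$ and $\partial_uL$ exist and are continuous.

\begin{ex}\label{ex}\normalfont
Let $M=\R/2\pi\Z$, $c=0$ and $\beta(x)=1-\cos x$. For $\kappa\in\{0,1\}$ put
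\[
H(x,p,u)=p^2+\beta(x)\big(2p+e^u|p|\big)+\kappa(1+\cos x)u-25|\sin x|.
\]
Then {\bf H1-H3} and {\bf H5} hold, and $\partial_uH$ is continuous. The Lagrangian is
\[
L(x,v,u)=\tfrac14\big(|v-2\beta(x)|-\beta(x)e^u\big)_+^2-\kappa(1+\cos x)u+25|\sin x|,
\]
and $\partial_uL$ is continuous as well.

\smallskip
{\it The Mather measures.} The function $L(\cdot,\cdot,0)$ is non-negative, with zero set $\{(0,0)\}\cup(\{\pi\}\times[2,6])$. Since $\delta_{(0,0)}$ is closed, \eqref{eq:mane} gives $c(0)=0$, and every $\mu\in\fM^0$ is carried by this zero set. Closedness, tested with $\phi=\sin x$, rules out any mass above $\pi$. Hence $\fM^0=\{\delta_{(0,0)}\}$. Since $\partial_uL(0,0,0)=-2\kappa$, we obtain
\[
\fM_-^0=\emptyset\quad\text{if }\kappa=1,\qquad\quad\fM_-^0=\{\delta_{(0,0)}\}\quad\text{if }\kappa=0.
\]

{\it The solutions.} For $B\in[1,2]$, with $d$ the distance on the circle, put
\[
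\underline u(x)=\tfrac B2\,\beta(x),\qquad \overline u(x)=\min\big\{7d(x,0),\ B+7d(x,\pi)\big\}.
\]
Then $\underline u\leq\overline u$, with equality at $0$ and at $\pi$. We have $|\underline u'|\leq|\sin x|$, $0\leq\underline u\leq\beta\leq2$ and $(1+\cos x)\beta=\sin^2x$. Therefore
\[
H(x,\underline u',\underline u)\leq\big(1+2(2+e^2)+1-25\big)|\sin x|\leq0,
\]
and $\underline u$ is a subsolution.

The function $\overline u$ is a supersolution. Where it is differentiable, $|\overline u'|=7$ and $\overline u\geq0$, so $H\geq49-14-25>0$. At its two concave corners there is no test function from below. At the remaining points $0$ and $\pi$ we have, for every $p$,
\[
H(0,p,0)=p^2\geq0,\qquad H(\pi,p,B)=p^2+2\big(2p+e^B|p|\big)\geq0.
\]
Perron's method now gives, for each $B\in[1,2]$, a solution $u_B$ of \eqref{eq:hj} with
\[
u_B(0)=0,\qquad u_B(\pi)=B.
\]

With $\theta=0$, items 1) and 2) of Theorem \ref{thm:global} thus fail for $\kappa=1$, and items 1) and 3) fail for $\kappa=0$. The reason is visible in $L(\pi,0,u)=(2-e^u)_+^2$. This function is constant for $u\geq\log2$ without being maximal there, so \eqref{eq:max} is violated.
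\end{ex}

\end{document}
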